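# Meander Asymptotics: Rigorous Bounds on the Configuration Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** This note concerns the number of ways in which closed non-intersecting roads, each of weight $q$, can cross a river at $2n$ points. This number is expected to grow as $R^{2n}/n^{\alpha(q)}$, with an exponent predicted by two-dimensional quantum gravity and tested by extrapolating exact counts. We prove that it lies between constant multiples of $R^{2n}/n^3$ and $R^{2n}/n^{3/2}$ whenever $q=2\cos(\pi/m)$, $m\ge3$, or $q\ge2$, for any weight of tangency points. Both powers are attained. For the same $q$ we bound the semi-meander exponent and show that it vanishes throughout the winding phase. For the original single-road meander numbers we prove $e^{-K\sqrt n}\le M_n/R^{2n}\le Kn^{-3/2}$.

## 1. Introduction

A meander of order $n$ is a simple closed curve, the *road*, that crosses a line, the *river*, at $2n$ *bridges*, considered up to deformation. The meander problem asks for their number $M_n$. Allowing several disjoint roads, with a weight $q$ each, gives the meander polynomial $m_n(q)$. A half-line with $n$ bridges gives the semi-meander polynomial $\bar m_n(q)$. One expects

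$$M_n\propto \frac{R^{2n}}{n^{\alpha}},\qquad m_n(q)\propto\frac{R(q)^{2n}}{n^{\alpha(q)}},\qquad \bar m_n(q)\propto\frac{\bar R(q)^{n}}{n^{\bar\alpha(q)}} .$$

Di Francesco, Golinelli and Guitter [1] predicted these exponents, in particular $\alpha=(29+\sqrt{145})/12$. Di Francesco, Guitter and Jacobsen [2] checked the predictions at $q=0,1,\sqrt2,\sqrt3,2$ with Jensen's transfer matrix [3]. They also studied the partition function $\mu_N(q;x,y)$ of *tangent meanders*, whose roads meet the river at $N$ points, with weight $x$ per crossing and $y$ per tangency. They argued that $\bar\alpha=0$ in the *winding phase* $\bar R>R$. The values $\alpha=3/2$ and $\bar\alpha=0$ at large $q$ come from the formal $1/q$ expansions of [4].

Much less has been proved. The case $q=1$ is solved by Catalan numbers, and asymptotics are known for restricted families [5,6]. For a single road, $11.380\le R^2\le12.806$ [7,8] and $M_{n+1}/M_n\to R^2$ [9]. To our knowledge, for $q\ne1$ no lower bound on the correction to exponential growth has been proved beyond $e^{-o(n)}$. Even the finiteness of the exponents was therefore open.

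Here we prove three results. Let
$$J=\{2\cos(\pi/m):m=3,4,\dots\}\cup[2,\infty).$$
This set contains all four nonzero weights listed above. The letter $K$ denotes positive constants that may depend on the weights but not on $n$.

**Theorem 1.** *Let $q\in J$, let $x,y\ge0$ be not both zero, and put $R=\limsup\mu_N^{1/N}$. For all $n\ge1$,*
$$10^{-9}\,\frac{R^{2n}}{n^{3}}\ \le\ \mu_{2n}(q;x,y)\ \le\ K\,\frac{R^{2n}}{n^{3/2}} .$$
*In particular this holds for $m_n(q)=\mu_{2n}(q;1,0)$.*

**Theorem 2.** *Let $q\in J$. Then $\bar m_n(q)^2\ge m_n(q)$, and one of the following holds.*

*(i) $\bar R=R$ and $\bar m_n\ge10^{-5}R^n/n^{3/2}$.*

*(ii) $\bar R>R$ and $\bar m_n=K\bar R^n(1+O(\theta^n))$ for some $\theta<1$.*

*Case (ii) holds for every $q\ge6$.*

**Theorem 3.** *The meander numbers satisfy*
$$e^{-K\sqrt n}\,R^{2n}\le M_n\le K\,R^{2n}/n^{3/2}.$$
*The same bounds hold for $m_n(q)$ for every $q>0$. For $q>256$ one has $m_n(q)\sim KR(q)^{2n}/n^{3/2}$.*

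We do not prove the predicted irrational values, nor the existence of the exponents in general.

Several ingredients are borrowed. Positivity at $q\in J$ is due to Jones [10]. That $m_n(q)$ is then a moment sequence was observed in [11], and the analogue for $\bar m_n(q)$ at integer $q$ is in [12]. Our lower bound in Theorem 1 adapts Haagerup's inequality for free groups [13], which is known to bound return probabilities of random walks from below [14]. That argument alone gives the power $6$, and we add a localization step to reach the optimal power $3$. The upper bounds are coefficientwise versions of the bound $\gamma\le1/2$ for random surfaces [15]. The lower bound in Theorem 3 has the form of the Hammersley–Welsh bound for self-avoiding walks [16], but its proof uses planar separators.

Section 2 derives a gluing inequality and sets up the transfer matrix. Section 3 applies them to meanders and semi-meanders. Section 4 contains the arguments valid for every road weight, and Section 5 compares the results with the predictions.

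## 2. Theory: from link patterns to the transfer matrix

Throughout Sections 2 and 3 we take $q\in J$. We recall the height representation of loops, deduce an inequality for glued diagrams, and then describe the transfer matrix.

### 2.1. Link patterns and heights

A *link pattern* is a non-crossing pairing of $k$ points on the boundary of a disc. Let $V_k$ be the real vector space with these patterns as a basis. Whenever diagrams are glued, each closed loop is replaced by a factor $q$. Gluing $a$ to the mirror image of $b$ defines a bilinear form $\langle a,b\rangle=q^{\#\text{loops}}$, which is invariant under rotation of the disc.

We use the standard path representation of the Temperley–Lieb relations [10,17]. Put
$$d_{-1}=0,\qquad d_0=1,\qquad d_{h+1}=q\,d_h-d_{h-1}.$$
For $q\ge2$, all heights $h\ge0$ are allowed. For $q=2\cos(\pi/m)$ we have $d_h=\sin\frac{(h+1)\pi}{m}/\sin\frac\pi m$, so $d_{m-1}=0$, and the allowed heights are $0\le h\le m-2$. In both cases
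$$d_h\ge1\quad\text{for every allowed }h.\tag{2.1}$$

Take as an orthonormal basis the paths $(h_0=0,h_1,\dots,h_k)$ on allowed heights with steps $\pm1$. The insertion of an arch acts by
$$(\dots,h,\dots)\mapsto\sum_{h'=h\pm1}\sqrt{d_{h'}/d_h}\;(\dots,h,h',h,\dots),$$
and the joining of two neighbouring strands acts by the transpose. A closed loop then gives $(d_{h-1}+d_{h+1})/d_h=q$, and a zigzag gives the identity.

Every planar diagram $u$ with $k$ inputs and $i$ outputs thus becomes a matrix that preserves the final height. Write $\pi_h(u)$ for its block at final height $h$. Composition becomes the matrix product, and the mirror image $u^*$ becomes the transpose.

For $i=k$, let $\operatorname{Tr}u$ be the value obtained by joining each output to the corresponding input. A set of $k$ nested arches creates each path, followed by its reverse, with amplitude $\sqrt{d_{h_k}}$. Hence
$$\operatorname{Tr}u=\sum_hd_h\operatorname{tr}\pi_h(u).\tag{2.2}$$

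### 2.2. The gluing inequality

Split the boundary points of $u\in V_{i+k}$ into $k$ consecutive inputs and $i$ outputs, in any position. By (2.2),
$$\|u\|^2:=\langle u,u\rangle=\operatorname{Tr}(u^*u)=\sum_hd_h\,\|\pi_h(u)\|_{\rm HS}^2 ,$$
where HS denotes the Hilbert–Schmidt norm. So the form is positive semidefinite, and we divide by its null vectors when taking operator norms.

Let $uv$ be obtained by joining $k\ge0$ consecutive points of $u$ to $k$ consecutive points of $v$. By (2.1), $\|\pi_h(v)\|_{\rm HS}\le\|v\|$ for each $h$. Therefore
$$\|uv\|^2=\sum_hd_h\|\pi_h(u)\pi_h(v)\|_{\rm HS}^2\le\|u\|^2\,\|v\|^2 .\tag{2.3}$$
The bound does not depend on the number of strands joined.

### 2.3. The transfer matrix

A tangent meander has $N$ *sites* along the river. A crossing carries one upper and one lower point. A tangency carries two points, both upper or both lower. The upper points are paired by non-crossing arches, and so are the lower points. Joining the two points of each site produces the roads. The partition function $\mu_N$ sums the weight $x^{\#\text{crossings}}y^{\#\text{tangencies}}q^{\#\text{roads}}$.

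As in [2,3], we sweep a vertical line from left to right. Suppose it cuts $s_1$ upper and $s_2$ lower arches. The part to its left then defines a link pattern, which we place in the *sector* $s=(s_1,s_2)$ of the Hilbert space
$$\mathcal H=\bigoplus_{s_1,s_2\ge0}V_{s_1+s_2}.$$
Each new point either opens an arch or closes the open arch nearest to the river on its side. Adding one site therefore acts by
$$T=x(\mathsf O+\mathsf C+\mathsf U+\mathsf D)+y\sum_{e\in\{\rm above,\,below\}}(\mathsf O_e+\mathsf C_e+\mathsf T_e+q).$$
The moves are as follows.

- $\mathsf O$ inserts a link straddling the river, and $\mathsf C=\mathsf O^*$ joins the two ends next to the river.
- $\mathsf U$ and $\mathsf D=\mathsf U^*$ move one end across the river.
- $\mathsf O_e$ and $\mathsf C_e=\mathsf O_e^*$ insert a link, or join two ends, on side $e$.
- $\mathsf T_e$ projects on the sectors with at least one end on side $e$.
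- The term $q$ is a small road touching the river once.

A move that needs a missing end gives zero. By (2.3), $T$ is bounded, and it is self-adjoint. Its entries in the basis of link patterns are nonnegative. With $\Omega$ the empty pattern,
$$\mu_N=\langle\Omega,T^N\Omega\rangle,\qquad \mu_{2n}=\|T^n\Omega\|^2 .\tag{2.4}$$
Since $\|\mathsf O\|=\sqrt q$ and $\|\mathsf U\|=1$,
$$\|T\|\le2\sqrt q+2\qquad\text{for }x=1,\ y=0.\tag{2.5}$$

## 3. Power-law lower bounds

Subsection 3.1 proves the lower bound of Theorem 1, and subsection 3.2 proves Theorem 2.

### 3.1. One infinite river (meanders and tangent meanders)

Put $\lambda=\|T\|$. By (2.4), $\mu_N\le\lambda^N$. We will bound $\lambda^n$ from above in terms of $\|T^n\Omega\|$.

**Decomposition into blocks.** Restrict a configuration to $n$ consecutive sites, and cut the arches that leave this interval. We call the result a *block*. It has $p_1$ upper and $p_2$ lower free ends, none of them covered by an arch of the block.

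Let $X_p\in V_{p_1+p_2}$ be the weighted sum of the link patterns of all blocks with given $p=(p_1,p_2)$. Sending every free end to the right shows that $X_p$ is the component of $T^n\Omega$ in sector $p$. Thus
$$\sum_p\|X_p\|^2=\mu_{2n}.\tag{3.1}$$

In a general sequence of $n$ moves, the first $j_1$ upper and the first $j_2$ lower free ends go to the left, and the others go to the right. The block and the pair $j=(j_1,j_2)$ determine the sequence. Every choice $0\le j_i\le p_i$ is allowed, provided the initial sector has $s_i\ge j_i$. Hence
$$T^n=\sum_p\ \sum_{0\le j_i\le p_i}B_{p,j},\tag{3.2}$$
where $B_{p,j}$ glues $X_p$ to the $j_1+j_2$ ends of the state nearest to the river.

The glued ends are consecutive on both discs. Also, $B_{p,j}$ maps sector $s$ to sector $s+p-2j$, so distinct sectors have orthogonal images. By (2.3),
$$\|B_{p,j}\|\le\|X_p\|.\tag{3.3}$$

**Localization.** We next restrict the number of free ends to order $\sqrt n$, using a discrete form of the localization formula for Schrödinger operators [18]. For an integer $\ell\ge1$, let
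$$\chi(k)=\sqrt{\tfrac2{\ell+1}}\,\sin\tfrac{\pi k}{\ell+1}\quad(1\le k\le\ell),$$
and $\chi(k)=0$ otherwise. Put $\gamma_r=\sum_k\chi(k)\chi(k+r)$. Then $\gamma_0=1$ and $\gamma_1=\cos\frac\pi{\ell+1}$. Since $1-\gamma_r=\frac12\sum_k(\chi(k+r)-\chi(k))^2$, we also have $1-\gamma_2\le4(1-\gamma_1)$. It follows that
$$0\le1-\gamma_1^2\le10/\ell^2,\qquad0\le1-\gamma_2\le20/\ell^2 .$$

For $a\in\mathbb Z^2$, let $\chi_a$ multiply sector $s$ by $\chi(s_1-a_1)\chi(s_2-a_2)$, so that $\sum_a\chi_a^2=1$. Write $T=\sum_\sigma T^{(\sigma)}$, where $T^{(\sigma)}$ shifts the sector by $\sigma$. Each $T^{(\sigma)}$ has norm at most $\lambda$, and
$$\sum_a\chi_aT^{(\sigma)}\chi_a=\gamma_{\sigma_1}\gamma_{\sigma_2}T^{(\sigma)}.$$
The nonzero shifts are the four $(\pm1,\pm1)$ and the four $(\pm2,0),(0,\pm2)$. Therefore
$$\Big\|T-\sum_a\chi_aT\chi_a\Big\|\le120\,\lambda/\ell^2 .$$

Let $T_a$ be the compression of $T$ to the *window* of sectors $a_i<s_i\le a_i+\ell$. For every $v$ we have $\sum_a|\langle\chi_av,T\chi_av\rangle|\le\sup_a\|T_a\|\,\|v\|^2$. Consequently
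$$\sup_a\|T_a\|\ge\lambda\,(1-120/\ell^2).\tag{3.4}$$

**Comparison with blocks.** Consider $n$ moves that stay in a window. Reading their points one at a time, the least number of open arches on side $i$ is $s_i-j_i$. This is at least $a_i$, allowing for a dip of one unit inside a tangency site. Hence $j_i\le\ell$ and $p_i-j_i\le\ell$.

Let $Y$ be the sum of the terms of (3.2) that obey these inequalities. In the basis of link patterns, each entry of $T_a^n$ is at most the corresponding entry of $Y$. Scalar products of link patterns are positive. So, for any link pattern $v$ in the window and any $k\ge1$,
$$\langle v,T_a^{2nk}v\rangle\le\langle v,Y^{2k}v\rangle\le\|Y\|^{2k}\|v\|^2 .$$
The operator $T_a$ is symmetric on a finite-dimensional space spanned by such $v$. Letting $k\to\infty$ gives $\|T_a\|^n\le\|Y\|$.

The sum $Y$ involves at most $(2\ell+1)^2$ values of $p$, each with at most $(\ell+1)^2$ values of $j$. By (3.1), (3.3), (3.4) and Cauchy–Schwarz, for $\ell\ge11$,
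$$\lambda^n\,(1-120/\ell^2)^n\le\|Y\|\le(\ell+1)^2(2\ell+1)\sqrt{\mu_{2n}} .$$

Take $\ell=\lceil16\sqrt n\,\rceil$. Then $(1-120/\ell^2)^n\ge(1-\frac1{2n})^n\ge\frac12$ and $\ell+1\le18\sqrt n$. We obtain
$$\mu_{2n}\ge\frac{\lambda^{2n}}{16\cdot18^6\,n^3}\ge10^{-9}\,\frac{\lambda^{2n}}{n^3}.\tag{3.5}$$
Together with $\mu_N\le\lambda^N$, this shows that $R=\lambda$ and proves the lower bound of Theorem 1.

### 3.2. One semi-infinite river (semi-meanders)

Here $x=1$ and $y=0$. Cutting along the half-line turns a semi-meander into a link pattern with $n$ points on each bank. Let $\Phi$ be the sum of all diagrams with $n$ inputs and $n$ outputs. Then
$$\bar m_n=\operatorname{Tr}\Phi,\qquad m_n=\langle\Phi,\Phi\rangle=\operatorname{Tr}\Phi^2 .$$

A diagram with $k$ through-lines factors uniquely into two halves with $k$ through-lines each. Hence $\Phi=\sum_k\Phi_k\Phi_k^*$, where $\Phi_k$ is the sum of these halves, and every $\pi_h(\Phi)$ is positive semidefinite. By (2.1) and (2.2),
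$$m_n=\sum_hd_h\operatorname{tr}\big(\pi_h(\Phi)^2\big)\le\Big(\sum_hd_h\operatorname{tr}\pi_h(\Phi)\Big)^2=\bar m_n^2 .\tag{3.6}$$
This gives $\bar R\ge R$ and, with (3.5), the bound in case (i).

**The radial transfer matrix.** Sweep a circle outwards from the source. The state is a link pattern whose ends are listed from one bank round to the other. Each bridge adds a point at both extremities of the list, and each point opens an arch or closes the nearest one. Thus $\bar m_n=\langle\Omega,S^n\Omega\rangle$ on $\bigoplus_kV_{2k}$, with
$$S=A+A^*+\rho+\rho^{-1}\ \text{ on }V_{2k}\ (k\ge1),\qquad S=A+q\ \text{ on }V_0 .$$
Here $A$ adds a link enclosing the whole pattern, and $\rho$ rotates the pattern by one point. The term $q$ is a circle around the source. For integer $q$ this is the operator of [12].

The operator $S$ is bounded and self-adjoint. So $\bar m_n=\int t^n\,d\nu(t)$ for a probability measure $\nu$ on its spectrum. The entries of $S$ are nonnegative, so $\bar m_{n+k}\ge\bar m_n\bar m_k$. Hence $\bar R=\lim\bar m_n^{1/n}$ exists, and it is the largest modulus in the support of $\nu$.

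**The spectrum beyond $R$.** Far from the source, $S$ acts like $T$. (The analogous observation for free groups is due to Akemann and Ostrand [19].) Start in $V_{2k}$ with $k\ge n$. An arch joining two new points on opposite banks would require all $2k$ old ends to be closed first, which is impossible with only $2n$ new points. So on these spaces $S^n$ is a sum of gluings of the same vectors $X_p$ as in (3.2). Its norm on $\bigoplus_{k\ge n}V_{2k}$ is at most
$$\sum_{p_1,p_2\le n}(p_1+1)(p_2+1)\|X_p\|\le(n+1)^3R^n .$$

The remaining spaces have finite total dimension. Thus $S^n$ is an operator of finite rank plus one of norm at most $(n+1)^3R^n$. Finite-rank perturbations do not change the essential spectrum. Letting $n\to\infty$, we find that the spectrum of $S$ outside $[-R,R]$ consists of isolated eigenvalues. If $\bar R>R$, it follows that
$$\bar m_n=\nu(\{\bar R\})\,\bar R^n+\nu(\{-\bar R\})\,(-\bar R)^n+O(\theta^n\bar R^n),\qquad\theta<1 .$$

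To exclude the second term, decompose at the returns to $\Omega$:
$$\sum_{n\ge0}\bar m_nz^n=\frac1{1-P(z)},$$
where $P(z)=qz+\cdots$ has nonnegative coefficients. For $0<z<1/\bar R$ we have $P(z)<1$, so $1-P(-z)\ge2qz$. Hence $\int d\nu(t)/(1+zt)$ stays bounded as $z\uparrow1/\bar R$, and $\nu$ has no atom at $-\bar R$. It must then have one at $\bar R$, which proves (ii).

Finally, the compression of $S$ to the span of $\Omega$ and $S\Omega$ is
$$\begin{pmatrix}q&\sqrt q\\ \sqrt q&2\end{pmatrix}.$$
Its characteristic polynomial equals $-1$ at $q+1$, so $\bar R>q+1$. For $q\ge6$, (2.5) gives $q+1\ge2\sqrt q+2\ge R$. This completes the proof of Theorem 2.

## 4. Arbitrary road weights

This section does not use the positivity of Section 2. We prove the upper bounds for several roads in subsection 4.1 and for one road in subsection 4.2. Subsection 4.3 gives the lower bound of Theorem 3.

### 4.1. Upper bound for several roads

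Suppose that a series $Z(z)=\sum Z_Nz^N$ has radius of convergence $1/R>0$ and satisfies
$$Z(z)=I(zZ(z)),\qquad I(u)=1+\sum_{k\ge1}\kappa_ku^k,\tag{4.1}$$
with all $\kappa_k\ge0$ and $\kappa_r>0$ for some $r\ge2$. Put $\kappa_0=1$. For $u>0$ with $I(u)<\infty$, let $\xi_i$ be independent variables taking the value $k$ with probability $\kappa_ku^k/I(u)$. Lagrange inversion gives
$$Z_N=\frac{I(u)}{N+1}\Big(\frac{I(u)}u\Big)^N\operatorname{Prob}(\xi_1+\dots+\xi_{N+1}=N).\tag{4.2}$$

Since $Z\ge\kappa_rz^rZ^r$ for $0<z<1/R$, the value $Z(1/R)$ is finite. Choose $u=Z(1/R)/R$. By monotone convergence, $I(u)/u=R$. A sum of $N$ independent copies of a non-constant variable takes any given value with probability $O(N^{-1/2})$ [20, Ch. III]. Therefore
$$Z_N\le KR^N/N^{3/2}.\tag{4.3}$$

To apply this, we use the decomposition of Lando and Zvonkin [21]. Two roads *interlace* if there are sites $a<b<c<d$ with $a,c$ on one and $b,d$ on the other. A configuration is *irreducible* if its interlacing graph is connected.

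In any nonempty configuration, the interlacing component of the first site is irreducible. The remaining roads form arbitrary configurations, one in the gap after each site of that component. So $Z=\sum\mu_Nz^N$ satisfies (4.1), with $\kappa_k$ the weight of the irreducible configurations on $k$ sites. We have $\kappa_2>0$ for $q>0$. Now (4.3) gives the upper bound of Theorem 1, and that of Theorem 3 for $m_n(q)$.

**Large $q$.** Take $x=1$, $y=0$ and $q>256$. A road with two bridges interlaces with no other road. So an irreducible configuration with $2n\ge4$ bridges has at most $n/2$ roads. There are at most $16^n$ pairs of arch systems, and hence
$$\kappa_2=q,\qquad\kappa_{2n}\le16^nq^{n/2}\quad(n\ge2).$$

The radius of convergence of $I$ is thus at least $\frac14q^{-1/4}$, which exceeds $q^{-1/2}$. The function $uI'-I$ equals $-1$ at the origin and is at least $qu^2-1$. It therefore vanishes at some $u\le q^{-1/2}$.

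For this $u$, the $\xi_i$ have mean $1$, finite variance and span $2$. By the local limit theorem [20, Ch. VII], the probability in (4.2) is asymptotic to a positive multiple of $N^{-1/2}$ for even $N$. This proves the last assertion of Theorem 3. The same mechanism produces the tree-like phase of block-weighted meandric systems [22].

### 4.2. Upper bound for one road

For a single road we substitute meanders into bridges, an operation also used in [9,23]. Removing the last bridge identifies meanders of order $n$ with *open meanders* on $2n-1$ bridges, whose road runs from infinity below the river to infinity above it.

An *interval* is a nonempty set of bridges that are consecutive both along the river and along the road. An interval of odd size is itself an open meander and may be contracted to one bridge. Conversely, any bridge may be replaced by any open meander.

Call an interval *unsplit* if it is not the disjoint union of two intervals. If two intervals $E,F$ meet and neither contains the other, then $E\cap F$ and $E\setminus F$ are intervals. Hence an unsplit interval is nested with, or disjoint from, every other interval.

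Take an unsplit open meander with more than one bridge. Its maximal proper unsplit intervals of odd size partition its bridges. Contract them. Every interval lies inside one part or is a union of parts. A union of several parts has the same parity as its image, and is unsplit exactly when its image is.

The result is therefore a *core*: an unsplit open meander of size greater than one, whose only proper unsplit odd intervals are single bridges. For the same reasons, substituting unsplit open meanders into the bridges of a core inverts the construction.

Let $W$ and $\Gamma$ count unsplit open meanders and cores by their bridges. We have shown that
$$W=z+\Gamma(W).$$
So $Z=W/z$ satisfies (4.1) with $I(u)=(1-\Gamma(u)/u)^{-1}$.

Now consider the open meander that visits the bridges in the order
$$3,4,9,8,5,2,1,6,7 .$$
If it were split, a proper initial part of the road would fill a segment at one end of the river. But an initial part containing $1$ also contains $9$. A segment containing $3$ and $9$ also contains $7$, the last bridge visited. So this meander is unsplit, and $\Gamma\ne0$.

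The same argument applies after substituting any open meander for bridge $5$. Hence the coefficients of $W$ satisfy $W_{2n-1}\le M_n\le W_{2n+7}$. Thus $W$ has radius $1/R$, and (4.3) gives $M_n\le KR^{2n}/n^{3/2}$.

### 4.3. Lower bound

Fix $q\ge0$. Let $w_n$ be the sum of $q^{\#\text{roads}-1}$ over configurations with $2n$ bridges and no tangencies. Thus $w_n=M_n$ at $q=0$, and $w_n=m_n(q)/q$ otherwise.

Place a configuration of order $k$ to the right of one of order $n$. Replace the upper arches $(a,2n)$ and $(2n+1,b)$ by $(a,b)$ and $(2n,2n+1)$. This merges two roads and is injective, so $w_{n+k}\ge w_nw_k$. By Fekete's lemma, $b_n=\log(R^{2n}/w_n)$ satisfies
$$b_n\ge0,\qquad b_{n+k}\le b_n+b_k,\qquad b_n/n\to0 .\tag{4.4}$$
We now prove an approximate reverse inequality by cutting a meander in two and closing up each half.

**Cutting.** Close the river into a loop on the sphere. A configuration becomes a connected four-valent map with $2n$ vertices, rooted at one of its $4n$ oriented river edges.

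We use Miller's theorem [24]: a simple plane triangulation with $V$ vertices has a simple cycle of length at most $4\sqrt V$ that leaves at most $2V/3$ vertices on each side. Put a vertex in the middle of every edge of our map, triangulate, and push the resulting cycle slightly to one side. This gives a simple closed curve $F$ that avoids the bridges and crosses the river and the roads at $L=O(\sqrt n)$ points.

We have $V=6n$, and a side with $v$ bridges has $3v+O(\sqrt n)$ vertices. So each side has at most $4n/3+O(\sqrt n)$ bridges. For large $n$ both sides contain bridges, so $F$ crosses the river. By sliding one such crossing past a bridge, we may assume that $F$ also crosses a road.

**Closing.** Keep one side of $F$. It has $L$ loose ends of two colours, river and road, with a positive even number of each. We replace the other side by a *patch*, built in two steps.

First, prolong the ends across a collar, and divide them cyclically into maximal runs of one colour. From the last strand of each run, push a thin finger along the collar across all the strands of the next run. Use one depth for river fingers and another for road fingers. This adds $2L$ bridges, creates no crossing of equal colours, and makes the union of the strands in the collar connected.

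Second, close each colour by straight chords in the remaining disc. Let $r_1,\dots,r_{2k}$ be its ends in cyclic order, and join $r_{2i-1}$ to $r_{2i}$. Choose one such chord on each closed curve thus formed, with indices $i_1<\dots<i_t$. Replace the chosen chords by chords from $r_{2i_\tau}$ to $r_{2i_{\tau+1}-1}$, with $\tau$ taken cyclically. The chords do not cross, and they join all the arcs of that colour into one simple closed curve.

Each chord spans the boundary arc running forward from its first end to its second. Every boundary point is spanned by at most two river chords. A road chord can cross a river chord only if one of its ends is spanned by it. So the chords add at most $2L$ bridges.

Doing this on both sides gives two configurations, each with a single river, which we root arbitrarily. For large $n$ their orders satisfy
$$n/4\le n_1,n_2\le3n/4,\qquad n\le n_1+n_2\le n+O(\sqrt n).\tag{4.5}$$
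Suppose they have $k_1$ and $k_2$ roads, and that $k_F$ original roads met $F$. The original number of roads is $k_1+k_2-2+k_F$, with $1\le k_F\le L$. So the original weight is at most $\max(1,q)^L$ times the product of the new weights. In particular, a single road gives a single road on both sides.

**Reconstruction.** A patch is determined by its sequence of colours and its two non-crossing pairings, so there are at most $4^L$ patches with $L$ ends. Because the patch is connected, its position in the new map is fixed by the position of one half-edge, for which there are $O(n)$ choices. Removing both patches, rejoining the numbered ends and choosing the root recovers the original configuration. Hence
$$w_n\le e^{O(\sqrt n)}\sum w_{n_1}w_{n_2},$$
where the sum is over the pairs satisfying (4.5).

Taking the largest term, we find $K$ and $n_0$ such that every $n\ge n_0$ admits a pair (4.5) with
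$$b_n\ge b_{n_1}+b_{n_2}-K\sqrt n .$$

**Iteration.** Put $g_n=b_n-3K\sqrt n$. By (4.5), $\sqrt{n_1}+\sqrt{n_2}\ge\frac43\sqrt n$, so $g_n\ge g_{n_1}+g_{n_2}$.

Fix $k\ge n_0$, and suppose that $g_j>0$ for all integers $j\in[k/4,k]$. Then $g_j\ge\delta j$ on this range for some $\delta>0$. By induction, $g_n\ge\delta n$ for all $n\ge k$, which contradicts (4.4).

So some $j\in[k/4,k]$ has $b_j\le3K\sqrt k$. By subadditivity, $b_k\le3K\sqrt k+b_{k-j}$, where $k-j\le3k/4$ and $b_0=0$. Iterating gives
$$b_k\le\frac{3K\sqrt k}{1-\sqrt3/2}+\max_{j<n_0}b_j .$$
This completes the proof of Theorem 3.

## 5. Discussion and conclusion

We have bounded the corrections to exponential growth for meanders at every road weight, and by powers of $n$ on both sides when $q\in J$. We end with the scope of these bounds and two consequences.

### 5.1. Ranges of validity and sharpness

The table compares the bounds with the predictions and estimates reported in [2]. The last column applies to every limit point of $-\log(w_n/R^{2n})/\log n$.

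| $q$ | predicted $\alpha$ | estimate in [2] | proved here |
|---|---|---|---|
| $0$ | $3.4201\ldots$ | $3.4207$ | $\alpha\ge3/2$ |
| $\sqrt2$ | $2.8866\ldots$ | $2.885$ | $3/2\le\alpha\le3$ |
| $\sqrt3$ | $2.8160\ldots$ | $2.812$ | $3/2\le\alpha\le3$ |
| $2$ | $2.7675\ldots$ | $2.75$ | $3/2\le\alpha\le3$ |
| $2<q\le256$ | $3/2$ | none | $3/2\le\alpha\le3$ |
| $q>256$ | $3/2$ | none | $\alpha=3/2$ |

Neither power in Theorem 1 can be improved on the whole of $J$. The power $3/2$ is attained for $q>256$. The power $3$ is attained at $q=1$, where $m_n\sim16^n/(\pi n^3)$.

For $q\in J$ outside the winding phase, (3.6) gives $2\bar\alpha\le\alpha\le3$ whenever the exponents exist. Both inequalities are equalities at $q=1$. At $q=\sqrt2$ the predicted values read $2.561\le2.887\le3$.

At $q=0$ the predicted values $2\bar\alpha\approx4.106$ and $\alpha\approx3.420$ violate both inequalities. If the predictions are right, some restriction on $q$ is therefore necessary. A power-law lower bound for $M_n$ remains open.

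### 5.2. Convergence of ratio estimates

The extrapolations of [2] start from ratios of consecutive counts, and our bounds give their rate of convergence. For $q\in J$, the ratio $m_{n+1}/m_n$ is nondecreasing, by (2.4) and Cauchy–Schwarz. It is therefore at least $m_n^{1/n}$, and Theorem 1 gives
$$R^2\,(10^{-9}n^{-3})^{1/n}\le m_{n+1}/m_n\le R^2 .$$
The relative error is $O(\log n/n)$, uniformly on $J$.

For a single road, Argunov [9] proved that, for $n\ge2$,
$$\Big|\frac{M_{n-1}}{M_n}-\frac1{R^2}\Big|^2\le\frac1{2(n-1)}\log\frac{(R^2-1)R^{2n-2}}{M_n}.$$
Theorem 3 makes the right side $O(n^{-1/2})$. Hence $M_{n+1}/M_n=R^2+O(n^{-1/4})$.
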